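\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Small}{\mathcal{S}}
\newcommand{\ball}[2]{\mathsf{b}(#1,#2)}
\newcommand{\dist}[2]{\mathsf{d}(#1,#2)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\AVD}{\textsf{AVD}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}

\title{Robust Proximity Search for Overlapping Balls:\\ Tight Space Bounds}
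\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ balls in $\R^d$, no more than $\Delta$ of which share a point. For $k>2\Delta$ and $\lambda=k/(k-2\Delta)$, we construct an approximate Voronoi diagram of size $O(\lambda^{d-1}n/(k\eps^d))$ that answers $(1\pm\eps)$-approximate $k$th-nearest neighbor queries in logarithmic time. Such a diagram was known only for disjoint balls, and was larger by a factor of $\log(1/\eps)$. For $n\ge 3k$, whenever our bound is sublinear, it is the optimal size of a diagram in all of $n$, $k$, $\Delta$ and $\eps$. For fixed $\eps$, a matching lower bound applies to arbitrary data structures, and linear space is necessary when $k\le 2\Delta$.
\end{abstract}

\section{Introduction}

In \emph{nearest neighbor} search one preprocesses $n$ objects in $\R^d$ so as to find quickly the object closest to a query point. For points in fixed dimension, a $(1+\eps)$-approximate answer can be found in logarithmic time using linear space \cite{amnsw}. An approximate Voronoi diagram (\AVD), due to Har-Peled \cite{h01}, does this by dividing space into simple regions and storing an answer for each. Arya and Malamatos \cite{am} reduced its size to linear in $n$. For the dependence on $\eps$, and for trade-offs with the query time, see \cite{amm,afm} and the recent work \cite{amvx}.

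The distance to the $k$th-nearest neighbor is less sensitive to noise, and it is also cheaper to store: Har-Peled and Kumar \cite{hk12} showed that for points it can be approximated in space proportional to $n/k$. They then extended this to \emph{disjoint} balls \cite[Theorem 6.7]{hk14}. Their diagram has size $O(\frac{n}{k\eps^d}\log\frac1\eps)$ and query time $O(\log\frac{n}{k\eps})$, and it is built in time
\[
O\Bigl(n\log n+\frac{n}{k\eps^d}\log\frac1\eps\,\log n+\frac{n}{k\eps^{2d}}\log\frac1\eps\Bigr).
\]
To our knowledge, these bounds have not been improved. In the plane, the $k$ nearest disks can be reported exactly in $O(\log n+k)$ time \cite{liu}, but this uses linear space.

Here we drop the disjointness assumption and determine what overlap costs. Overlap is measured by the \emphi{ply} \cite{mttv}, the largest number of balls with a common point. Let the ply be at most $\Delta$, and for $k>2\Delta$ put
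\begin{equation}\label{eq:m}
t=k-2\Delta,\qquad \lambda=\frac kt,\qquad m=\lambda^{d-1}\,\frac nk=\lambda^{d-2}\,\frac nt .
\end{equation}
We construct a diagram of size $O(m/\eps^d)$ with query time $O(\log(m/\eps))$ (Theorem~\ref{thm:main}). So for $k\ge3\Delta$ the size is $O(n/(k\eps^d))$, however large $\Delta$ is. For disjoint balls and $k\ge 3$, this removes the factor $\log(1/\eps)$ from \cite{hk14} at the same query time, and our preprocessing is faster.

These bounds are tight for $n\ge3k$. If $k\ge\lambda^{d-1}/\eps$, which holds whenever $m/\eps^d\le n$, some input requires $\Omega(m/\eps^d)$ regions, even if the regions are arbitrary semialgebraic sets of constant complexity (Theorem~\ref{thm:lower:avd}). Moreover, any data structure must retain $\Omega(\min(m,n))$ of the balls, and $\Omega(n)$ of them if $k\le2\Delta$ (Theorem~\ref{thm:lower:any}). Thus, for fixed $\eps$, sublinear space is possible exactly when $k-2\Delta$ grows faster than $k^{(d-2)/(d-1)}$. In the plane the space is $\Theta(n/(k-2\Delta))$.

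The construction of \cite{hk14} rests on a packing argument: all but $3^d$ of the $k$ balls nearest to a query are small compared with the query distance. With ply $\Delta$ this argument fails unless $k>3^d\Delta$, and indeed for $k$ close to $2\Delta$ all $k$ balls may be large. Our main task is to count the places where this happens. We do so by averaging the ply over suitably placed pairs of antipodal points. Averaging over a sphere around a ball goes back to Kuperberg and Schramm \cite{ks}; see also \cite{gla}. Queries surrounded by many small balls are handled by quorum clustering \cite{cdhks}, as in \cite{hk12,hk14}, and we select quadtree cubes from a well-separated pair decomposition, as in \cite{am}. The logarithmic factor disappears because we replace the exponential grids of \cite{hk12,hk14} by a polar subdivision, which exploits monotonicity along rays.

\section*{Paper Organization}
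Section~\ref{sec:prelim} fixes notation and collects the tools we cite. Section~\ref{sec:count} counts the places that are close to many large balls. Section~\ref{sec:anchor} uses this count to assign a reference ball to every query, and Section~\ref{sec:avd} builds the diagram from these balls. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:concl} lists what remains open.

\section{Problem definition and notation}\label{sec:prelim}

The dimension $d\ge2$ is fixed, and hidden constants may depend on it. We write $\ball{x}{r}$ for the closed ball with center $x$ and radius $r\ge0$. The input is a multiset $\B$ of $n$ closed balls of ply at most $\Delta$, an integer $1\le k\le n$, and $\eps\in(0,1/2]$. A ball $b$ has center $c_b$ and radius $R_b$, and
\[
g_b(q)=\norm{q-c_b}-R_b,\qquad \dist{q}{b}=\max(g_b(q),0).
\]
Let $f(q)$ be the $k$th smallest of the distances $\dist qb$, $b\in\B$. The function $f$ is $1$-Lipschitz, and it is positive if $k>\Delta$. A ball $b\in\B$ is \emphi{valid} for $q$ if $(1-\eps)f(q)\le\dist qb\le(1+\eps)f(q)$.

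\begin{definition}\label{def:avd}
A \emphi{$(k,\eps)$-\AVD} is a cover of $\R^d$ by semialgebraic regions of constant description complexity, each with a \emphi{representative} ball that is valid for all its points. Its \emphi{size} is the number of regions.
\end{definition}

The diagram of \cite{hk14} keeps two candidates per cell and chooses between them by a test of constant complexity. It fits this definition once each cell is split according to that test.

We work on a real RAM with square roots and the operations customary for compressed quadtrees. A \emphi{canonical cube} is a half-open cell of the standard grid whose side length is a power of two. We use three known tools.

\begin{lemma}[\cite{h11}]\label{lem:qt}
Given $N$ canonical cubes, one can partition space, in $O(N\log N)$ time, into $O(N)$ cells of constant complexity, such that the smallest given cube containing a point is the same throughout each cell. Point location takes $O(\log N)$ time and $O(N)$ space. Similarly, a compressed quadtree on $N$ points is built in $O(N\log N)$ time, and gives the number and the bounding box of the points in any canonical cube in $O(\log N)$ time.
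\end{lemma}

\begin{lemma}[\cite{ck}]\label{lem:wspd}
Given a set $P$ of $N$ points, one can compute, in $O(N\log N)$ time, $O(N)$ ordered pairs of points of $P$ such that for all distinct $p,p'\in P$ some pair $(a,a')$ satisfies $\norm{p-a},\norm{p'-a'}\le\norm{p-p'}/4$.
\end{lemma}

\begin{lemma}[\cite{cdhks,hk12}, see {\cite[Lemma 5.2]{hk14}}]\label{lem:quorum}
Given $n$ points in a fixed dimension and $s\le n$, one can partition them, in $O(n\log n)$ time, into a sequence of $\lceil n/s\rceil$ clusters of $s$ points each (the last may be smaller). Each cluster comes with an enclosing ball, whose radius is at most twice that of any ball containing $s$ points that are not in earlier clusters.
\end{lemma}

\section{Counting crowded balls}\label{sec:count}

A \emphi{grid ball} is a ball $\sigma=\ball{x_\sigma}{r_\sigma}$ where $r_\sigma$ is a power of two and $x_\sigma\in(r_\sigma/\sqrt d)\,\mathbb Z^d$. Every ball of radius $\rho>0$ lies in a grid ball of radius less than $4\rho$: take $r_\sigma\in[2\rho,4\rho)$ and the nearest grid point.

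Throughout this section $s\ge1$ is an integer and $\Lambda=(2\Delta+s)/s$. A grid ball $\sigma$ is \emphi{crowded} if it meets at least $2\Delta+s$ balls of $\B$ of radius at least $r_\sigma$. In that case we fix a \emphi{list} $\B_\sigma$ of exactly $2\Delta+s=\Lambda s$ such balls. We will show that there are $O(\Lambda^{d-2}n/s)$ crowded grid balls, over all radii together.

\subsection{Preliminaries}

Let $U$ be either the unit sphere $\Sph$, or the cap $U_v$ of unit vectors at angle at most $\pi/6$ from a unit vector $v$. For $u$ uniform in $U$, let $\psi_b(z,\rho,U)$ be the expected number of the two points $z\pm\rho u$ that lie in $b$. The ply bound gives
\begin{equation}\label{eq:ply}
\sum_{b\in\B}\psi_b(z,\rho,U)\le2\Delta .
\end{equation}
Fix a constant $A\ge2$ such that, for all unit vectors $\nu$ and $\theta\ge0$, we have $\Pr[|\ip u\nu|<\theta]\le A\theta$ for either choice of $U$, and also $\Pr[|\ip u\nu|\le\theta]\ge\theta/A$ when $U=\Sph$ and $\theta\le1$. We say that $b$ \emphi{grazes} a hyperplane if $c_b$ is at distance at least $0.9R_b$ from it.

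\begin{lemma}\label{lem:probe}
Let $R_b,\rho>0$, let $\nu$ be a unit vector from $z$ toward $c_b$, and put $\theta=g_b(z)/\rho+\rho/R_b$.
\begin{compactenum}[\rm\quad(A)]
\item If $\rho\le R_b/2$ and $u$ is a unit vector with $\ip u\nu\ge\theta$, then $z+\rho u\in b$.
\item $\psi_b(z,\rho,U)\ge1-A\bigl(\dist zb/\rho+\rho/R_b\bigr)$.
\item If $\rho\le R_b/2$ and $\theta\le\alpha-\beta$, where $\alpha\ge0$ and $0\le\beta\le1$, then $\psi_b(z,\rho,\Sph)\ge1-A\alpha+\beta/A$.
\item Suppose $b$ grazes the hyperplane through $z$ with unit normal $v$, and $4\dist zb\le\rho\le R_b/8$. Then for every $u\in U_v$, at least one of $z\pm\rho u$ is in $b$.
\end{compactenum}
\end{lemma}

\begin{proof}
(A) Let $a=\norm{z-c_b}$. The claim is clear if $a\le R_b/2$. Otherwise,
\[
\norm{z+\rho u-c_b}=\sqrt{a^2-2a\rho\ip u\nu+\rho^2}\le a-\rho\ip u\nu+\rho^2/R_b\le R_b .
\]
(B) If $\rho>R_b/2$ the right side is negative. Otherwise, by (A), one of the two points is in $b$ whenever $|\ip u\nu|\ge\theta$.

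(C) If $\alpha\ge\beta$, the same argument gives $\psi_b\ge1-A(\alpha-\beta)$. Otherwise one of the points is always in $b$, and both are when $|\ip u\nu|\le\beta-\alpha$, so $\psi_b\ge1+(\beta-\alpha)/A$.

(D) We have $|\ip v\nu|\ge0.9/(1+1/32)>\cos(\pi/6)$. Hence $|\ip u\nu|\ge1/2\ge\theta$, and (A) applies.
\end{proof}

\subsection{Three consequences of the ply bound}

The \emphi{weight} of $b\in\B_\sigma$ is $w_\sigma(b)=\min(1,\Lambda r_\sigma/R_b)$.

\begin{lemma}\label{lem:one}
Every crowded $\sigma$ satisfies $\sum_{b\in\B_\sigma}w_\sigma(b)\ge s/(4A^2)$.
\end{lemma}

\begin{proof}
Let $\psi_b=\psi_b(x_\sigma,2A\Lambda r_\sigma,\Sph)$. Lemma~\ref{lem:probe}(B) and $\psi_b\ge0$ give $\psi_b\ge1-1/(2\Lambda)-2A^2w_\sigma(b)$ for $b\in\B_\sigma$. Summing and using \eqref{eq:ply}, we get $2\Delta\ge2\Delta+s/2-2A^2\sum_b w_\sigma(b)$.
\end{proof}

From now on $K$ is a sufficiently large power of two, depending only on $d$. The next lemma uses the curvature of the balls: a ball that is close to two distant points bulges between them.

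\begin{lemma}\label{lem:two}
Let $\norm{x_1-x_2}=D$ and $0<r\le D$. For $i=1,2$, let $\LL_i\subseteq\B$ consist of balls of radius at least $KD$ that are within distance $r$ of $x_i$. Then
\[
\frac{|\LL_1|+|\LL_2|}{2}+\sum_{b\in\LL_1}\frac{D}{R_b}\le2\Delta+K|\LL_1|\frac rD .
\]
\end{lemma}

\begin{proof}
Let $z$ be the midpoint of $x_1x_2$, let $M=32A$ and $M'=256A^2M$, and assume $K\ge AM'$. Put
\[
\phi_b=\tfrac34\,\psi_b(z,MD,\Sph)+\tfrac14\,\psi_b(z,D/M',\Sph),
\]
so that $\sum_b\phi_b\le2\Delta$. If $b$ is in exactly one of the two sets, then $\dist zb\le2D$, and Lemma~\ref{lem:probe}(B) gives
\[
\phi_b\ge\tfrac34(1-2A/M-AM/K)\ge21/32\ge1/2+D/R_b .
\]
If $b$ is in both, the parallelogram law gives $\norm{z-c_b}^2\le(R_b+r)^2-D^2/4$, so $g_b(z)\le r-D^2/(16R_b)$. By Lemma~\ref{lem:probe}(B), $\psi_b(z,MD,\Sph)\ge1-Ar/D-AMD/R_b$. For $\rho=D/M'$, Lemma~\ref{lem:probe}(C) applies with $\alpha=M'r/D$ and $\beta=M'D/(32R_b)\le1$, and gives $\psi_b(z,D/M',\Sph)\ge1-AM'r/D+8AMD/R_b$. Together, $\phi_b\ge1-Kr/D+D/R_b$. Summing over $\LL_1\cup\LL_2$ proves the claim.
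\end{proof}

\begin{lemma}\label{lem:flat}
Let $r>0$, and let $x_1,\dots,x_d$ have diameter at most $D$ and span a hyperplane $H$. Suppose their convex hull contains a $(d-1)$-dimensional ball of radius $\omega\ge Kr$. Let $\LL$ be the set of balls of $\B$ of radius at least $KD$ within distance $4D$ of $x_1$, and let $N$ of them fail to graze $H$. If $\LL_i\subseteq\LL$ consists of balls within distance $r$ of $x_i$, for $i=1,\dots,d$, then
\[
|\LL_1|+\dots+|\LL_d|+N/4\le2d\Delta .
\]
\end{lemma}

\begin{proof}
Let $z$ be the center of the $(d-1)$-dimensional ball, and let $v$ be a unit normal of $H$. Note that $\omega\le D$. For $b\in\LL$, let $\psi_b=\psi_b(z,\sqrt K D,U_v)$, let $\chi_b$ be the number of the points $z\pm(\omega/4)v$ in $b$, and put
\[
\phi_b=\Bigl(1-\frac1{2d}\Bigr)\psi_b+\frac1{2d}\,\chi_b .
\]
Then $\sum_b\phi_b\le2\Delta$. As $\dist zb\le5D$, Lemma~\ref{lem:probe}(B) gives $\psi_b\ge1-6A/\sqrt K\ge1-1/(4d)$. If $b$ grazes $H$, then $\psi_b\ge1$ by Lemma~\ref{lem:probe}(D).

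Let $b$ belong to $e_b$ of the sets $\LL_i$. It suffices to show that $\phi_b\ge e_b/d$, and that $\phi_b\ge e_b/d+1/(4d)$ if $b$ does not graze $H$. If $e_b<d$, this follows from $\phi_b\ge1-3/(4d)$. So let $e_b=d$. By convexity, $g_b\le r$ on the convex hull of the $x_i$.

If $b$ grazes $H$, then $\chi_b\ge1$ by Lemma~\ref{lem:probe}(D), and $\phi_b\ge1$.

If it does not, we claim that $\chi_b=2$, which gives $\phi_b\ge1+1/(4d)$. This is clear if $\norm{z-c_b}\le0.95R_b$. Otherwise the unit vector $\nu$ from $z$ toward $c_b$ has $|\ip v\nu|<0.9/0.95$, so its component parallel to $H$ has length more than $0.3$. Let $y$ be the vector of length $\omega$ opposite to this component. Then $r\ge g_b(z+y)\ge g_b(z)+0.3\,\omega$. For $\rho=\omega/4$, the quantity $\theta$ of Lemma~\ref{lem:probe} is therefore at most $-1.2+5/K\le-1$, and part (A) puts both points in $b$.
\end{proof}

\subsection{Charging crowded balls to the input}

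Let $\gamma=1/(4A^2K^2)$. A crowded $\sigma$ is \emphi{$L$-clean} if the balls of $\B_\sigma$ of radius less than $L$ have total weight less than $\gamma s$.

\begin{lemma}\label{lem:clean}
Let $X$ be a set of centers of $L$-clean crowded grid balls, all of the same radius $r\le L$. If $X$ has diameter $D\le L/K$, then $|X|=O(\min(\Lambda,L/r)^{d-2})$.
\end{lemma}

\begin{proof}
Assume $D>0$. For each of these grid balls $\sigma$, let $\LL_\sigma$ be the balls of $\B_\sigma$ of radius at least $KD$. The other balls of the list have radius less than $L$ and weight at least $\min(1,\Lambda r/(KD))$. Hence
\begin{equation}\label{eq:big}
|\LL_\sigma|\ge2\Delta+s-\gamma s\max\bigl(1,KD/(\Lambda r)\bigr).
\end{equation}

We first show that $D\le K\Lambda r$. Suppose $D=y\Lambda r$ with $y>K$, and apply Lemma~\ref{lem:two} to a diametral pair $\sigma_1,\sigma_2$. By Lemma~\ref{lem:one}, the balls of $\B_{\sigma_1}$ of radius at least $L$ have total weight at least $s/(4A^2)-\gamma s\ge\gamma Ks$. Each of them lies in $\LL_{\sigma_1}$ and has $D/R_b\ge y\,w_{\sigma_1}(b)$. By \eqref{eq:big}, the left side in Lemma~\ref{lem:two} is thus at least $(2\Delta+s-\gamma sKy)+y\gamma Ks=2\Delta+s$. The right side is at most $2\Delta+Ks/y<2\Delta+s$, a contradiction.

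Now \eqref{eq:big} gives $|\LL_\sigma|\ge2\Delta+s-\gamma K^2s>2\Delta$. By Lemma~\ref{lem:flat}, no $d$ points of $X$ span a $(d-1)$-simplex of inradius at least $Kr$. We claim that $X$ lies within distance $dKr$ of a $(d-2)$-flat. This is clear if no $d$ points of $X$ are affinely independent. Otherwise take a $(d-1)$-simplex of largest volume on $X$. The reciprocal of its inradius is the sum of the reciprocals of its $d$ heights, so some height is less than $dKr$. By maximality, no point of $X$ is farther than this from the flat spanned by the corresponding facet.

As $X$ is part of a grid of width $r/\sqrt d$, it follows that $|X|=O((1+D/r)^{d-2})$. Finally, $D/r\le\min(K\Lambda,L/r)$.
\end{proof}

\begin{lemma}\label{lem:charge}
The number of crowded grid balls is $O(\Lambda^{d-2}n/s)$ for $d\ge3$, and it is finite for $d=2$.
\end{lemma}

\begin{proof}
Let each crowded $\sigma$ pay $w_\sigma(b)$ to every $b\in\B_\sigma$ for which $\sigma$ is $R_b$-clean. It pays at least $\gamma s$ in total. If all balls of its list are paid, this follows from Lemma~\ref{lem:one}. Otherwise, the balls smaller than a smallest unpaid ball are all paid, and they have weight at least $\gamma s$.

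The grid balls paying a fixed $b$ have radii $r\le R_b$, and their centers lie in $\ball{c_b}{2R_b}$. This ball is covered by $O(1)$ sets of diameter $R_b/K$. By Lemma~\ref{lem:clean}, $b$ receives at most a constant times
\[
\sum_{r=2^j\le R_b}\min(1,\Lambda r/R_b)\cdot\min(\Lambda,R_b/r)^{d-2}.
\]
The terms with $r\le R_b/\Lambda$ sum to $O(\Lambda^{d-2})$. So do the remaining terms if $d\ge3$. If $d=2$, they sum to $O(\log2\Lambda)$.
\end{proof}

\subsection{The planar case}

In the plane the argument above loses a logarithmic factor. The loss comes from chains of crowded balls of growing radii around a single place, so we treat each such chain as a unit.

\begin{lemma}\label{lem:plane}
For $d=2$, the number of crowded grid balls is $O(n/s)$.
\end{lemma}

\begin{proof}
We partition the finitely many crowded grid balls into groups. Each group has a \emph{leader}, and is active until it is closed. Distances between grid balls are measured between their centers. Go through the scales $D=2^j$ in increasing order, and do the following at each.
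\begin{compactenum}[\quad(i)]
\item While two active groups have leaders at distance at most $D$, close one of the two. Choose the one whose leader has more balls of radius less than $KD$ in its list, breaking ties arbitrarily.
\item Take the crowded grid balls of radius $D/(4K)$ one at a time. If there is an active leader within distance $D$, add the ball to its group. Otherwise make it the leader of a new group.
\end{compactenum}
At the end of scale $D$, the active leaders are more than $D$ apart. At most one group is never closed. If $z$ is the center of the leader of a group $G$, then for every $\sigma\in G$ and $b\in\B_\sigma$,
\begin{equation}\label{eq:group}
\norm{x_\sigma-z}\le4Kr_\sigma\qquad\text{and}\qquad\dist zb/(5K)\le r_\sigma\le R_b .
\end{equation}
In particular, $G$ has $O(1)$ members of each radius.

\smallskip\noindent\emph{The size of a group.}
Fix a unit vector $v$. For $\sigma\in G$ and $b\in\B_\sigma$, put $\rho_\sigma=20Kr_\sigma$ and $\ell_\sigma(b)=1-\psi_b(z,\rho_\sigma,U_v)$. By \eqref{eq:ply}, $\sum_{b\in\B_\sigma}\ell_\sigma(b)\ge s$. By Lemma~\ref{lem:probe}(B), $\ell_\sigma(b)\le A(\dist zb/\rho_\sigma+\rho_\sigma/R_b)$. For a fixed $b$, summing this over the members whose lists contain $b$ gives two geometric series, and both are $O(1)$ by \eqref{eq:group}. Consequently,
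\begin{equation}\label{eq:loss}
s|G|=O\bigl(|\{b : \ell_\sigma(b)>0\text{ for some }\sigma\in G\text{ with }b\in\B_\sigma\}|\bigr).
\end{equation}
So the group that is never closed has $O(n/s)$ members.

Suppose $G$ is closed at scale $D$. Let $H$ be the line through the centers of the two leaders involved, and take $v$ normal to $H$. These centers are at a distance in $(D/2,D]$. Both leaders, and all members of $G$, have radius at most $D/(8K)$. By \eqref{eq:group}, all balls in the lists of $G$ are within distance $D$ of $z$. Let $\Small_G$ be those of radius less than $KD$.

By the choice in (i), each of the two leaders has at least $2\Delta-|\Small_G|$ balls of radius at least $KD$ in its list. Lemma~\ref{lem:flat}, with $x_1=z$ and $r=D/(8K)$, shows that at most $8|\Small_G|$ balls in the lists of $G$ have radius at least $KD$ and do not graze $H$. Those that have radius at least $KD$ and do graze $H$ satisfy $4\dist zb\le\rho_\sigma\le R_b/8$, so $\ell_\sigma(b)\le0$ by Lemma~\ref{lem:probe}(D). Hence \eqref{eq:loss} gives $s|G|=O(|\Small_G|)$.

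\smallskip\noindent\emph{Summing over the groups.}
It remains to see that a ball $b$ lies in $O(1)$ of the sets $\Small_G$. If $b\in\Small_G$, then $G$ received a member at a scale at most $4KR_b$, and was closed at a later scale exceeding $R_b/K$. So $G$ was active at the end of one of the $O(1)$ scales in $[R_b/(2K),4KR_b]$. By \eqref{eq:group}, its leader is within distance $5KR_b$ of $b$. At the end of each such scale only $O(1)$ active leaders are this close to $b$, since they are more than $R_b/(2K)$ apart.
\end{proof}

\subsection{The result}

Lemmas~\ref{lem:charge} and~\ref{lem:plane} together give the following.

\begin{theorem}\label{thm:count}
Let $\B$ be a set of $n$ balls in $\R^d$, $d\ge2$, of ply at most $\Delta$, and let $s\ge1$ be an integer. There are $O\bigl((1+\Delta/s)^{d-2}\,n/s\bigr)$ grid balls $\sigma$ that meet at least $2\Delta+s$ balls of $\B$ of radius at least $r_\sigma$.
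\end{theorem}

\section{Anchors}\label{sec:anchor}

In this section and the next, $k>2\Delta$, and $t,\lambda,m$ are as in \eqref{eq:m}. We take $s=\lceil t/2\rceil$, so that $\Lambda\le2\lambda$.

\begin{definition}
A ball $\ball xr$ is a \emphi{$C$-anchor} of $q$ if $\norm{q-x}\le f(q)+r$ and $r\le Cf(q)$. It is a \emphi{pole} if $f(x)\le r$.
\end{definition}

The first notion is modeled on the anchor clusters of \cite{hk14}.

\subsection{A small set of anchors}

\begin{lemma}\label{lem:anchors}
There is a set of $O(m)$ balls that contains a $100$-anchor of every point of $\R^d$.
\end{lemma}

\begin{proof}
Take all crowded grid balls; by Theorem~\ref{thm:count} there are $O(m)$ of them. Next, lift each $b\in\B$ to the point $(c_b,R_b)\in\R^{d+1}$, and apply Lemma~\ref{lem:quorum} with cluster size $s$. For each cluster, with enclosing radius $\rho$, pick a member $b$ and take $\ball{c_b}{R_b+4\rho}$. This ball contains every input ball of the cluster. We have added $O(n/t)=O(m)$ balls.

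Given $q$, let $\sigma\supseteq\ball q{f(q)}$ be a grid ball of radius less than $4f(q)$. If $\sigma$ is crowded, it is the required anchor. Otherwise, at least $k-(2\Delta+s-1)\ge s$ of the $k$ balls nearest to $q$ have radius less than $4f(q)$. Their lifted points are within distance $7f(q)$ of $(q,0)$. So the first cluster containing one of them has $\rho\le14f(q)$. The ball taken for this cluster meets $\ball q{f(q)}$, and its radius is at most $4f(q)+6\rho\le88f(q)$.
\end{proof}

\subsection{Locating an anchor}

Let $\tilde f$ denote any estimate with $f\le\tilde f\le2f$.

\begin{lemma}\label{lem:poles}
There is a partition of $\R^d$ into $O(m)$ cells as in Lemma~\ref{lem:qt}, each with a pole that is an $O(1)$-anchor of all points of the cell. Given the balls of Lemma~\ref{lem:anchors}, it can be computed in $O(m\log 2m)$ time, plus $O(m)$ evaluations of $\tilde f$.
\end{lemma}

\begin{proof}
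Let $C=100$ and $\Gamma=12C+11$. Let $P$ consist of the points $x$ and $x+re_1$, for every ball $\ball xr$ of Lemma~\ref{lem:anchors}. For each pair $(a,a')$ given by Lemma~\ref{lem:wspd}, with $\delta_0=\norm{a-a'}$, \emph{mark} the canonical cubes of diameter in $(\delta_0/(4\Gamma),\delta_0/(2\Gamma)]$ that meet $\ball a{2\Gamma\delta_0}$. This marks $O(m)$ cubes. Two points of $P$ at distance $\delta$ are represented by a pair with $\delta/2\le\delta_0\le3\delta/2$, and therefore:
\begin{quote}
$(*)$ If $p,p'\in P$ are at distance $\delta>0$, every point within distance $3\delta$ of $p$ lies in a marked cube of diameter at most $\delta/\Gamma$.
\end{quote}
Apply Lemma~\ref{lem:qt} to the marked cubes. Consider a cell whose smallest marked cube is $Q$, with center $y$ and diameter $\ell$, and let $q$ be any point of the cell.

If $\tilde f(y)\ge2\ell$, then $f(q)\ge\ell/2$, and $\ball y\ell$ is a $2$-anchor of $q$.

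Otherwise $f(q)<3\ell$. Let $P_Q$ be the points of $P$ in the $O(1)$ canonical cubes congruent to $Q$ that meet $\ball y{(6C+4)\ell}$. Its diameter $\delta$ is less than $\Gamma\ell$. If $\ball xr$ is the $C$-anchor of $q$, then $x$ and $x+re_1$ are both in $P_Q$. Hence $r\le\delta$, and $\norm{q-p}\le f(q)+2\delta$ for all $p\in P_Q$. It follows that $\delta\le f(q)$, for otherwise $(*)$, applied to a diametral pair of $P_Q$, would put $q$ in a marked cube smaller than $Q$. Let $p_0\in P_Q$, and let $\delta'\in[\delta,\sqrt d\,\delta]$ be the diameter of the bounding box of $P_Q$. Then $\ball{p_0}{2\delta'}$ is an $O(1)$-anchor of $q$, and it depends only on $Q$.

For the points in no marked cube, the same argument works with $P$ in place of $P_Q$.

Finally, replace the ball $\ball xr$ chosen for each cell by $\ball x{\max(r,\tilde f(x))}$. This is a pole. It is still an $O(1)$-anchor, since $f(x)\le f(q)+\norm{q-x}\le2f(q)+r$. The time bound follows from Lemmas~\ref{lem:qt} and~\ref{lem:wspd}.
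\end{proof}

\section{Construction of the $(k,\eps)$-\AVD}\label{sec:avd}

We refine each cell of Lemma~\ref{lem:poles} into $O(1/\eps^d)$ regions. Fix a cell, with pole $\ball xr$. Let $\eta$ be a power of two that is smaller than $\eps$ by a sufficiently large constant factor.

\subsection{Preliminaries}

For a unit vector $u$ and $\rho\ge0$, define
\[
h_b(\rho)=\rho-\dist{x+\rho u}{b},\qquad h(\rho)=\rho-f(x+\rho u).
\]
Since $\dist{\cdot}{b}$ is convex and $1$-Lipschitz, $h_b$ is continuous, concave and nondecreasing. The value $h(\rho)$ is the $k$th largest of the values $h_b(\rho)$, so $h$ is continuous and nondecreasing as well, and $h\ge h(0)\ge-r$.

To speed up the preprocessing, we allow the input to be coarsened. For $L\ge r$, an \emphi{$L$-proxy} is a multiset obtained from $\B$ by discarding some balls that miss $\ball x{3L}$, and replacing each remaining ball by an input ball at Hausdorff distance at most $\eta L$ from it. In particular, $\B$ is a proxy. Let $h'$ be defined like $h$, but for the proxy. The $k$ nearest balls of a point $q\in\ball xL$ meet $\ball x{3L}$, because $f(q)\le2L$. Therefore
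\begin{equation}\label{eq:proxy}
|h'(\rho)-h(\rho)|\le\eta L\qquad\text{for }0\le\rho\le L .
\end{equation}

\subsection{Construction}

Draw a grid on the boundary of a cube centered at $x$. It partitions space into $O(1/\eta^{d-1})$ cones with apex $x$, each with a unit vector $u$ that is within distance $\eta$ of all unit directions in the cone. For each cone we divide the range of $\rho$ into \emph{pieces}, and give each piece a representative.

\begin{compactenum}[(A)]
\item \textbf{Pieces with $\rho<r/\eta$.} For $j=0,\dots,\log_2(1/\eta)$, let $L=2^jr$, and let $I_j=[L/2,L)$, except that $I_0=[0,r)$. Take an $L$-proxy. For every multiple $a$ of $\eta L$ in $[-2r,4r]$, cut $I_j$ at the first $\rho$ with $h'(\rho)\ge a$, if this point is in $I_j$. This divides $I_j$ into $O(2^{-j}/\eta)$ pieces of the form $[\rho_1,\rho_2)$.

The representative of such a piece is a ball $b$ of the proxy with
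\begin{equation}\label{eq:rep}
h_b(\rho_1)\ge h'(\rho_1)\qquad\text{and}\qquad h_b(\rho_2)\le h'(\rho_2).
\end{equation}
Such a ball exists: counting with multiplicity, at least $k$ balls satisfy the first inequality, and at most $k-1$ violate the second.

\item \textbf{The piece $[r/\eta,\infty)$.} Let $\mathcal M$ be the set of input balls that meet the pole, so $|\mathcal M|\ge k$. For $b\in\mathcal M$, the function $h_b+r$ is concave and nonnegative, and hence $(h_b(\rho)+r)/\rho$ is nonincreasing. The representative is the ball of $\mathcal M$ for which this ratio is first at most $3\eta$ (any ball of $\mathcal M$, if this never happens).
\end{compactenum}

Each cone has $O(\sum_j2^{-j}/\eta)=O(1/\eta)$ pieces. A region of the diagram consists of the points $q$ of the cell that lie in a given cone and have $\norm{q-x}$ in a given piece. So each cell has $O(1/\eps^d)$ regions, all of constant complexity. We store only the cells, the poles, the pieces and their representatives.

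\subsection{Answering a query}

Locate the cell containing $q$, and then the cone containing $q$. Find the piece containing $\norm{q-x}$ by binary search, and return its representative. This takes $O(\log(m/\eps))$ time.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
The returned ball $b$ is valid for $q$.
\end{lemma}

\begin{proof}
Let $\rho=\norm{q-x}$. The point $x+\rho u$ is within distance $\eta\rho$ of $q$. Since the pole is an $O(1)$-anchor of $q$, we have
\begin{equation}\label{eq:range}
-r\le h(\rho)\le r+\eta\rho\qquad\text{and}\qquad r+\rho=O(f(q)).
\end{equation}
We show that $|h_b(\rho)-h(\rho)|=O(\eta(r+\rho))$. This gives $|\dist qb-f(q)|=O(\eta f(q))$, which is at most $\eps f(q)$ by the choice of $\eta$.

Suppose $\rho$ is in a piece $[\rho_1,\rho_2)$ of $I_j$. As $\eta L\le r$, \eqref{eq:proxy} and \eqref{eq:range} give $h'(\rho)\in[-2r,3r]$. Let $a$ be the largest multiple of $\eta L$ that is at most $h'(\rho)$. Since $r$ is a multiple of $\eta L$, both $a$ and $a+\eta L$ lie in $[-2r,4r]$, and so both were used for cutting. Hence $a\le h'\le a+\eta L$ on $[\rho_1,\rho_2]$. By \eqref{eq:rep} and the monotonicity of $h_b$, the same bounds hold for $h_b$. Thus $|h_b(\rho)-h(\rho)|\le2\eta L\le4\eta(r+\rho)$.

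Suppose $\rho\ge r/\eta$. Then $|h(\rho)|\le2\eta\rho$. As $|\mathcal M|\ge k$, some $b'\in\mathcal M$ has $h_{b'}(\rho)\le h(\rho)$, and so $(h_{b'}(\rho)+r)/\rho\le3\eta$. By the choice of $b$, the same inequality holds for $b$. Also $h_b(\rho)\ge-r\ge-\eta\rho$. Thus $|h_b(\rho)-h(\rho)|\le5\eta\rho$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
Let $\B$ be a set of $n$ balls in $\R^d$, $d\ge2$, of ply at most $\Delta$. Let $2\Delta<k\le n$, $\eps\in(0,1/2]$, and
\[
S=\Bigl(\frac{k}{k-2\Delta}\Bigr)^{d-1}\frac{n}{k\,\eps^d}.
\]
There is a $(k,\eps)$-\AVD{} of $\B$, stored in $O(S)$ space, that returns a valid ball for any query point in $O(\log S)$ time. It can be built in $O(\lambda^{2d}n^2+nS)$ time, where $\lambda=k/(k-2\Delta)$.

If the balls are disjoint and $k\ge3$, the space is $O(n/(k\eps^d))$, the query time is $O(\log\frac n{k\eps})$, and the diagram can be built in time
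\[
O\Bigl(n\log n+\frac nk\log\frac1\eps\,\log n+\frac n{k\eps^{2d}}\Bigr).
\]
\end{theorem}

\begin{proof}
Since $S=m/\eps^d$, only the construction time remains to be bounded.

By Lemma~\ref{lem:one}, the list of a crowded $\sigma$ has a ball $b$ of weight at least $1/(4A^2\Lambda)$. This ball meets $\sigma$ and has $r_\sigma\le R_b\le4A^2\Lambda^2r_\sigma$. So the crowded grid balls are among $O(\lambda^{2d}n)$ candidates that we can enumerate directly. Testing a candidate, or evaluating $f$, takes $O(n)$ time.

For a single ball, the first $\rho$ with $h_b(\rho)\ge a$ is found by solving a quadratic equation, and so is the threshold in step (B). The first $\rho$ with $h'(\rho)\ge a$ is the $k$th smallest of the values for the single balls. By weighted selection, each cut point and each representative in step (A) thus costs time linear in the number of distinct balls in the proxy. Taking $\B$ as the proxy gives the general bound.

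Now let the balls be disjoint, so that $\Delta=1$ and $\lambda\le3$. We use two results of \cite{hk14}, both available after $O(n\log n)$ preprocessing. First, $\tilde f$ can be evaluated in $O(\log n)$ time \cite[Theorem 4.5]{hk14}. Second, given a ball of radius $\rho$ and $0<\delta\le1$, the $O(1/\delta^d)$ input balls of radius at least $\delta\rho$ that meet it can be listed in $O(\log n+1/\delta^d)$ time \cite[Lemma 3.3]{hk14}. Hence the $O(n)$ candidates are tested, and the cells and poles are computed, in $O(n\log n)$ time.

To obtain an $L$-proxy, we snap the small balls to a grid, much as in \cite[Lemma 4.4]{hk14}. Let $\kappa$ be the power of two in $(\eta L/(4d),\eta L/(2d)]$. Keep the balls of radius at least $\kappa$ that meet $\ball x{3L}$. The smaller balls that meet it have their lifted points in $O(1/\eta^d)$ canonical cubes of $\R^{d+1}$, of side $\kappa$, which rest on the hyperplane $\R^d\times\{0\}$ within distance $O(L)$ of $(x,0)$. Replace the balls of each such cube by copies of one of them, and discard all other balls. The counts are read from a compressed quadtree on the lifted points, by locating $O(1)$ cubes of side about $L$ and descending only along the hyperplane. This yields a proxy with $O(1/\eta^d)$ distinct balls in $O(\log n+1/\eta^d)$ time.

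For step (B), inspect the $r$-proxy. If it has no ball of radius less than $\kappa$, then $\mathcal M$ is among the balls that were kept, and we scan these. Otherwise it has a ball $b\subseteq\ball x{O(r)}$, which we may use as the representative instead. Indeed, $|h_b(\rho)|=O(r)=O(\eta\rho)$ for $\rho\ge r/\eta$, which is all that Lemma~\ref{lem:correct} needs.

Each of the $O(n/k)$ cells needs $O(\log(1/\eps))$ proxies and has $O(1/\eps^d)$ pieces, each costing $O(1/\eps^d)$ time. The bound follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section $n\ge3k$ and $\eps\le1/6$. A \emphi{gadget} is a set of distinct points in the shell $1\le\norm p\le3/2$. We build an input with many places at which a query behaves like a $k_0$th-nearest neighbor query in a gadget.

\subsection{Placing the gadgets}

\begin{lemma}\label{lem:frame}
Let $k>2\Delta$ and $1\le k_0\le N_0\le t$. There are $M=\Omega(\min(m,n/N_0))$ points $y_1,\dots,y_M$, and a set of $n-MN_0$ balls, with the following property. Add to this set the points $y_i+G_i$, for any gadgets $G_1,\dots,G_M$ of $N_0$ points each. Then the ply is at most $\Delta$. Moreover, for each $i$, exactly $k-k_0$ balls are within distance $1/2$ of $y_i$, and all other balls, except those of $y_i+G_i$, are at distance at least $3$ from $y_i$.
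\end{lemma}

\begin{proof}
The points $y_i$ will be at least $5$ apart. We use some halfspaces at distance $1/4$ from all the $y_i$. At the end, each halfspace is replaced by a ball inside it that is large enough to be within distance $1/2$ of all the $y_i$, and distant points are added to bring the total to $n$. Note that $n-2\Delta\ge\max(2n/3,3t)$. Write $\xi_1,\dots,\xi_d$ for the coordinates.

\smallskip\noindent\emph{The case $d=2$ or $\lambda\le200$.}
Here $m=O(n/t)$. Take $\Delta-1$ copies of each of the halfspaces $\xi_1\ge1/4$ and $\xi_1\le-1/4$. Place $M=\floor{(n-2\Delta)/(3t)}$ points $y_i$ on the hyperplane $\xi_1=0$, and put $t+2-k_0$ distinct input points within distance $1/2$ of each. Including its gadget, each $y_i$ uses at most $3t$ points. The ply is at most $(\Delta-1)+1$, and $2(\Delta-1)+t+2-k_0=k-k_0$.

\smallskip\noindent\emph{The case $d\ge3$ and $\lambda>200$.}
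Let $F$ be the flat $\xi_1=\xi_2=0$, and let $R=\Delta/(20t)=(\lambda-1)/40>4$. Take the $2\Delta$ halfspaces
\[
\xi_1\cos(\pi j/\Delta)+\xi_2\sin(\pi j/\Delta)\ge1/4,\qquad j=1,\dots,2\Delta .
\]
Opposite ones are disjoint, so their ply is at most $\Delta$. Near $F$ the ply is smaller. The halfspaces containing a point within distance $R$ of $F$ have their normals in an arc of length at most $2\arccos(1/(4R))\le\pi-1/(2R)$. So there are at most $\Delta-\Delta/(2\pi R)+1\le\Delta-3t+1$ of them.

Choose $\floor{(n-2\Delta)/(2t)}$ balls of radius $R$, centered on $F$ and far apart, and include $t-k_0$ copies of each in the input. Inside each of these balls, place $\min(\Theta(R^{d-2}),\floor{t/N_0})\ge1$ points $y_i$ on $F$. The copies and the gadgets of one such ball use at most $2t$ input balls. They all lie within distance $R$ of $F$, where the ply is now at most $(\Delta-3t+1)+(t-k_0)+1\le\Delta$. Each $y_i$ is within distance $1/2$ of $2\Delta+t-k_0=k-k_0$ balls. Finally, $M=\Omega\bigl((n/t)\min(\lambda^{d-2},t/N_0)\bigr)$.
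\end{proof}

Consider a query $y_i+q$ with $\norm q\le1/10$. Its $k-k_0$ nearest balls are at distance at most $0.6$, the points of its gadget are at distances in $[0.9,1.6]$, and everything else is at distance at least $2.9$. As $\eps\le1/6$, its valid answers correspond exactly to the valid answers to the $k_0$th-nearest neighbor query $q$ in $G_i$.

\subsection{A gadget that needs many regions}

\begin{lemma}\label{lem:gadget}
There are a gadget $G$ of at most $1/\eps$ points, a rank $k_0\le|G|$, and $\Omega(1/\eps^d)$ \emph{test points} in $\ball0{1/10}$ with the following property. For $k_0$th-nearest neighbor queries in $G$, a semialgebraic set of constant description complexity on which a single point of $G$ is valid contains $O(1)$ test points.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_d$ be the vertices of a regular simplex inscribed in the unit sphere. By continuity there is a constant $c_0\in(0,1/2]$ such that, for all $\tau_0,\dots,\tau_d\in[1,1+c_0]$, the sphere through the points $\tau_iv_i$ has its center in $\ball0{1/10}$. Let $J=\floor{c_0/(16d\eps)}$ and $N=\floor{(J-1)/d}$. If $N<1$, then $\eps=\Omega(1)$, and a one-point gadget will do. Otherwise put $\delta=c_0/J$ and $k_0=dN+1$, and let $G$ consist of the points
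\[
p_{i,j}=(1+j\delta)v_i,\qquad 0\le i\le d,\quad1\le j\le J .
\]

For $\norm q\le1/10$ and $\rho\ge1/2$, the ray from the origin in direction $v_i$ leaves $\ball q\rho$ at the point $(1+Y_i\delta)v_i$, where
\[
Y_i=Y_i(q,\rho)=\frac1\delta\Bigl(\ip q{v_i}+\sqrt{\rho^2-\norm q^2+\ip q{v_i}^2}-1\Bigr).
\]
Thus $p_{i,j}\in\ball q\rho$ if and only if $j\le Y_i$. We have $0<\partial Y_i/\partial\rho\le2/\delta$. Multiplying $\rho\in[0.9,1.6]$ by a factor in $[1-\eps,1/(1-\eps)]$ changes it by at most $2\eps$, and so changes $Y_i$ by at most $4\eps/\delta\le1/(4d)$.

For $a\in\{1,\dots,N\}^d$, let $j(a)=k_0-\sum_ia_i\in[1,J]$. The test point $q_a$ is the center of the sphere with $Y_0=j(a)$ and $Y_i=a_i+1/(2d)$ for $i\ge1$. This sphere encloses exactly $k_0$ points of $G$ and passes through $p_{0,j(a)}$. Every other point $p_{i,j}$ has $|j-Y_i|\ge1/(2d)$. So $p_{0,j(a)}$ is the only valid answer for $q_a$.

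Now fix $p=p_{0,j}$, and define $Z_i(q)=Y_i(q,\norm{q-p})+1/(4d)$ for $i=1,\dots,d$. The set
\[
\Sigma=\Bigl\{q\in\ball0{1/10} : Z_i(q)\ge0\text{ for all }i,\quad\sum_{i=1}^dZ_i(q)=k_0-j+\tfrac34\Bigr\}
\]
is semialgebraic of constant description complexity. It contains every $q_a$ with $j(a)=j$, and $\floor{Z_i(q_a)}=a_i$.

Suppose $p$ is valid for $q\in\Sigma$. Then $\ball q{\norm{q-p}/(1-\eps)}$ contains at least $k_0$ points of $G$. At most $j$ of them are on ray $0$, and at most $\floor{Z_i(q)}$ are on ray $i$. Hence $\sum_i\floor{Z_i(q)}\ge k_0-j$, and the fractional part of each $Z_i(q)$ is at most $3/4$.

Let $W$ be a set on which $p$ is valid. By continuity, each $\floor{Z_i}$ is constant on every connected component of $W\cap\Sigma$, so each component contains at most one test point. All test points in $W$ have $j(a)=j$, and thus lie in $\Sigma$. If $W$ has constant description complexity, then $W\cap\Sigma$ has $O(1)$ components \cite{bpr}. The same argument shows that the $N^d=\Omega(1/\eps^d)$ test points are distinct.
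\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:lower:avd}
Let $d\ge2$, $k>2\Delta$, $n\ge3k$ and $\eps\le1/6$, and suppose $k\ge\lambda^{d-1}/\eps$. There is a set of $n$ balls in $\R^d$, of ply at most $\Delta$, every $(k,\eps)$-\AVD{} of which has size $\Omega\bigl(\lambda^{d-1}n/(k\eps^d)\bigr)$. For $\Delta=1$, the balls can be taken to be points.
\end{theorem}

\begin{proof}
The hypothesis gives $t\ge1/\eps$ and $m\le\eps n$. So Lemma~\ref{lem:frame} provides $M=\Omega(m)$ places for the gadget of Lemma~\ref{lem:gadget}. A region containing a test point has its representative in the corresponding copy of the gadget. It therefore contains test points of that copy only, and only $O(1)$ of them. There are $\Omega(m/\eps^d)$ test points in all. For $\Delta=1$, the construction uses no halfspaces.
\end{proof}

\begin{theorem}\label{thm:lower:any}
Let $d\ge2$, $n\ge3k$ and $\eps\le1/6$. Put $m^*=\min(n,\lambda^{d-1}n/k)$ if $k>2\Delta$, and $m^*=n$ otherwise. There is a set of $n$ balls in $\R^d$, of ply at most $\Delta$, in which $\Omega(m^*)$ balls are each the only valid answer to some query.

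Furthermore, a deterministic data structure without access to the input needs, in the worst case, $\Omega(m^*\log n)$ bits to report the index of a valid ball, and $\Omega(m^*)$ bits to report a $(1\pm\eps)$-approximation of $f(q)$.
\end{theorem}

\begin{proof}
For $k>2\Delta$, use Lemma~\ref{lem:frame} with $k_0=N_0=1$. For $3\le k\le2\Delta$, do the same with the smaller ply $\floor{(k-1)/2}$; then $t\le2$ and $m\ge n/2$. For $k\le2$, take $\floor{n/k}$ far apart places $y_i$, each with a one-point gadget and, if $k=2$, an input point at $y_i$. In all cases there are $M=\Omega(m^*)$ places, and the gadget point is the only valid answer to the query $y_i$.

Indices can be assigned to these $M$ points in $n!/(n-M)!\ge(n/e)^M$ ways, and the answers to the queries $y_i$ determine the assignment. Alternatively, put each gadget point at distance $1$ or $3/2$ from its $y_i$. Since $1+\eps<(1-\eps)\cdot3/2$, the approximate values of $f(y_i)$ determine all $M$ choices.
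\end{proof}

\section{Conclusions}\label{sec:concl}

For fixed $\eps$ and $n\ge3k$, the number of balls that must be retained to answer approximate $k$th-nearest neighbor queries is $\Theta(m^*)$, for every $k$ and every ply. The upper bound comes from Theorem~\ref{thm:main} when $m^*<n$, and from storing the input otherwise. For diagrams, the size $\Theta(m/\eps^d)$ is tight in $\eps$ as well, throughout the sublinear range.

The factor $1/\eps^d$ in our lower bound applies to diagrams only, and only for $k\ge\lambda^{d-1}/\eps$; the optimal size of a diagram for smaller $k$ remains open. Also, our construction is near linear in $n$ only for disjoint balls, and a near-linear construction for arbitrary ply would be of interest.

\end{document}
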